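\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\BB{\mathbb B}
\def\x{\mathbf x}\def\X{\mathbf X}\def\G{\mathbf G}
\def\B{\mathscr B}\def\C{\mathscr C}\def\F{\mathscr F}\def\EE{\mathscr E}
\def\dd{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\nn{\nabla}
\def\si{\sigma}\def\la{\langle}\def\ra{\rangle}
\def\dist{\operatorname{dist}}

\title{\bf Degenerate Fokker--Planck Equations with Drifts of Arbitrary Growth: the Bismut Formula Holds Whenever Its Weight Is Integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The explicit derivative formula of Guillin and Wang for degenerate diffusions on $\R^m\times\R^d$ is proved without a Lyapunov function, a growth condition or non-explosion. It always holds as a principal value, and it holds as written wherever the expectation in it exists. The drift need only belong to $W^{1,p}_{\rm loc}$, with $p>3m+d$ for the formula at every point and $p\ge2$ for the formula at almost every point. Both ranges are sharp. We also obtain local gradient estimates with optimal logarithmic powers and a Harnack inequality for drifts of any growth. The usual power and log-Harnack inequalities are shown to fail in this generality.
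\end{abstract}

\section{Introduction}

A formula of Bismut--Elworthy--Li type \cite{Bismut,EL} expresses the derivative of $P_tf$ as the expectation of $f$ against a random weight. For elliptic diffusions such formulae can be localized, so that nothing need be assumed at infinity; see \cite{T97,TW98}, and \cite{WZhao,XXZ} for recent local results with singular coefficients. Local formulae are also known for hypoelliptic diffusions with smooth coefficients \cite{AT10}. In general they involve the derivative flow and the inverse Malliavin matrix.

For stochastic Hamiltonian systems there is a much simpler formula. It was found by Zhang \cite{Zhang} and extended by Guillin and Wang \cite{GW}. Its weight is a single It\^o integral along a deterministic control. Versions for a non-linear degenerate component and for equations with delay were given in \cite{WZ} and \cite{BWY}. All these results assume a Lyapunov function which excludes explosion and dominates the derivative of the drift. A deterministic control cannot be switched off when the process leaves a ball, so the elliptic localization does not apply to this formula. We show that, for the equation of \cite{GW}, the global assumptions can nevertheless be removed altogether.

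The setting is as follows. Let $A$ be an $m\times d$ matrix of rank $m$, let $s\mapsto\si_s$ be a continuous family of invertible $d\times d$ matrices, and let $B$ be a Brownian motion in $\R^d$. Let $D\subset\R^{m+d}$ be open, and let $Z:[0,\infty)\times D\to\R^d$ be Borel and locally bounded. The main case is $D=\R^{m+d}$; other open sets are allowed in order to include singular forces. We study
\begin{equation}\label{sde}
\begin{cases}\dd X_s=AY_s\,\dd s,\\ \dd Y_s=\si_s\,\dd B_s+Z_s(X_s,Y_s)\,\dd s.\end{cases}
\end{equation}
Write $\x=(x,y)$ and $\X=(X,Y)$. By Girsanov's theorem and localization, \eqref{sde} has a weak solution, unique in law, up to its lifetime $\zeta$, the limit of the exit times from compact subsets of $D$. Put
$$P_tf(\x)=\E^\x[f(\X_t);\,t<\zeta],\qquad f\in\B_b(D).$$
The kinetic Fokker--Planck equation is the case $m=d$, $A=\si=I$, $Z(x,y)=-\nn V(x)-y$.

We use the path shift of \cite{GW}, but apply it only to functionals supported on paths which stay in a compact set while the shift acts. A partition of unity on path space, with a different time horizon on each piece, gives a second weight which is always integrable. The two weights are then compared under a slowly varying cutoff. This last step follows the idea of Gaffney's proof of Stokes' theorem on complete manifolds \cite{Gaf}. Cutoffs which control the running maximum are a familiar device in Malliavin calculus; see e.g.\ \cite{GK}.

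We do not treat the more general equations of \cite{WZ,BWY}. Also, our Sobolev exponents are sharp for the formula, and we do not claim that they are needed for differentiability of $P_tf$. For suitably H\"older continuous drifts of at most linear growth, gradient bounds were obtained by the parametrix method in \cite{CMPZ}.

Section 2 contains the derivative formulae and examples showing their sharpness. Gradient estimates are derived in Section 3 and Harnack inequalities in Section 4.

\section{Derivative formulae}

Fix $t>0$ and $h=(h_1,h_2)\in\R^m\times\R^d$. A \emph{control for $h$} is a deterministic path $\Theta=(\Theta^{(1)},\Theta^{(2)})\in H^1([0,t];\R^{m+d})$ such that
$$\dot\Theta^{(1)}=A\Theta^{(2)},\qquad \Theta_0=h,\qquad\Theta_t=0.$$
Its weight is
$$M^\Theta_s=\int_0^s\big\la\si_r^{-1}\{\nn_{\Theta_r}Z_r(\X_r)-\dot\Theta_r^{(2)}\},\,\dd B_r\big\ra,\qquad s\le t,\ s<\zeta .$$
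The controls used in \cite{GW} are
\begin{equation}\label{uv}
\Theta_s=\big(\{1-u(s)\}h_1+v(s)Ah_2,\ v'(s)h_2-u'(s)z\big),
\end{equation}
where $Az=h_1$, and $u,v\in C^2([0,t])$ satisfy $u(t)=v'(0)=1$ and $u(0)=v(0)=v(t)=u'(0)=u'(t)=v'(t)=0$. In this notation the main theorem of that paper reads as follows.

\begin{thm}[\cite{GW}]\label{T0}
Let $D=\R^{m+d}$, and let $Z_s\in C^1$ be continuous in $s$. Denote by $L_s$ the generator of \eqref{sde}. Suppose that there is a $C^2$ function $W\ge1$ with compact level sets such that, for $s\le t$ and $|\x-\x'|\le1$,
\begin{equation}\label{A}
L_sW\le CW,\qquad |Z_s(\x)-Z_s(\x')|^2\le C|\x-\x'|^2W(\x').
\end{equation}
Then there is no explosion, and for the controls \eqref{uv} and all $f\in\B_b(D)$,
\begin{equation}\label{BF}
\nn_hP_tf(\x)=\E^\x\big[f(\X_t)M_t^\Theta;\,t<\zeta\big].
\end{equation}
\end{thm}

We replace \eqref{A} by a purely local assumption, in which $p<\infty$.

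\paragraph{(S$_p$)} \emph{The drift $Z$ is locally bounded, each $Z_s$ is weakly differentiable, and $\sup_{s\le t}\|\nn Z_s\|_{L^p(K)}<\infty$ for every $t>0$ and every compact $K\subset D$.}

\medskip
This holds for all $p$ if $Z$ is locally Lipschitz in space, locally uniformly in time. Throughout,
$$Q=3m+d,$$
and $\phi$ is a fixed non-increasing $C^1$ function with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty]$. Let $\C=C([0,t];\R^{m+d})$ with the uniform norm. For $w\in\C$ let $\delta(w)=\min_{s\le t}\dist(w_s,D^c)$, which is $\infty$ if $D=\R^{m+d}$. Our main result is the following.

\begin{thm}\label{T1}
Assume {\bf (S$_p$)} with $p\ge2$. Let $f\in\B_b(D)$ and let $\Theta$ be a control for $h$. If $p>Q$, then $P_tf\in C^1(D)$ and the assertions below hold for every $\x\in D$. If $p\le Q$, then $P_tf\in W^{1,1}_{\rm loc}(D)$ and they hold for almost every $\x\in D$.
\begin{enumerate}
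\item[$(1)$] If $D=\R^{m+d}$, then
\begin{equation}\label{PV}
\nn_hP_tf(\x)=\lim_{n\to\infty}\E^\x\Big[f(\X_t)\,\phi\Big(\frac{\|\X\|_\infty}n\Big)M_t^\Theta;\ t<\zeta\Big].
\end{equation}
\item[$(2)$] If $D=\R^{m+d}$, then \eqref{BF} holds at $\x$ whenever $f(\X_t)M_t^\Theta1_{\{t<\zeta\}}\in L^1(\PP^\x)$.
\item[$(3)$] Assertion $(2)$ remains true for any open set $D$, provided that
\begin{equation}\label{bd}
\liminf_{\eta\downarrow0}\eta^{-1}\PP^\x\big(t<\zeta,\ \delta(\X)<\eta\big)=0.
\end{equation}
\end{enumerate}
\end{thm}

In (2), integrability is required only at the point $\x$ and only for the given $f$ and $\Theta$. It is exactly what is needed to write \eqref{BF} down. Under \eqref{A} we have $|\nn Z|^2\le CW$ and $\E^\x W(\X_s)\le\e^{Cs}W(\x)$. Hence $M_t^\Theta\in L^2$, and Theorem \ref{T0} is a special case.

The proof rests on a second formula. Fix $\x_0\in D$, write $\BB(a)$ for the open ball of radius $a$ about $\x_0$, and take $r>0$ with $\overline{\BB(3r)}\subset D$. Let $T_k=2^{-k}(t\wedge1)$ for $k\ge0$. Define the control $\Theta^k$ on $[0,T_k]$ by \eqref{uv} with
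\begin{equation}\label{cubic}
u(s)=\frac{s^2(3T_k-2s)}{T_k^3},\qquad v(s)=\frac{s(T_k-s)^2}{T_k^2},\qquad z=A^*(AA^*)^{-1}h_1,
\end{equation}
and let $\Theta^k=0$ on $[T_k,t]$. For $w\in\C$ set
$$S_k(w)=\max_{s\le T_k}|w_s-\x_0|,\qquad\psi_k=\phi(S_k/r),\qquad\chi_k=\psi_k-\psi_{k-1},$$
with $\psi_{-1}=0$. If $w_0\in\BB(r)$, the numbers $\chi_k(w)$ are non-negative, sum to $1$, and vanish for large $k$. For a functional $\chi$ on $\C$ write
$$\Delta^\vv_\Theta\chi(w)=\frac{\chi(w+\vv\Theta)-\chi(w)}\vv,\qquad \partial_\Theta\chi=\lim_{\vv\downarrow0}\Delta^\vv_\Theta\chi .$$
On $\{t<\zeta\}$ define
$$H=\sum_{k\ge0}H_k,\qquad H_k=\chi_k(\X)M_t^{\Theta^k}+\partial_{\Theta^k}\chi_k(\X),$$
and let these variables be zero elsewhere. The derivatives exist almost surely and are given by \eqref{dpsi} below. Finally, put
$$\Gamma_t(h,q)=|h_1|\Big(\frac{\sqrt q}{(t\wedge1)^{3/2}}+q^2\Big)+|h_2|\Big(\frac{\sqrt q}{(t\wedge1)^{1/2}}+q\Big).$$

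\begin{thm}\label{T2}
Assume {\bf (S$_p$)} with $p\ge2$. Let $F\in\B_b(\C)$ satisfy
\begin{equation}\label{ins}
F(w)=F(w_{\cdot\vee s})\quad\text{whenever }w([0,s])\subset\overline{\BB(2r)},
\end{equation}
as is the case for $F(w)=f(w_t)$. Let $U(\x)=\E^\x[F(\X);t<\zeta]$. Then $U\in W^{1,1}(\BB(r/2))$, and for almost every $\x\in\BB(r/2)$ we have $H\in L^1(\PP^\x)$ and
\begin{equation}\label{LF}
\nn_hU(\x)=\E^\x[F(\X)H;\,t<\zeta].
\end{equation}
If $p>Q$, then $U$ is $C^1$ on $\BB(r/2)$, \eqref{LF} holds at every point of this ball, and
\begin{equation}\label{mom}
\|H\|_{L^q(\PP^\x)}\le C\,\Gamma_t(h,q),\qquad q\ge2,\ \x\in\BB(r/2).
\end{equation}
The constant $C$ is independent of $t,h,q,\x$. It depends on $Z$ only through the bounds in {\bf (S$_p$)} on $[0,1]\times\overline{\BB(3r)}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1}]
Countably many balls $\BB(r/2)$ as above cover $D$, so we may work in one of them. Extend $f$ by zero outside $D$. Theorem \ref{T2} gives the asserted regularity and
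\begin{equation}\label{PH}
\nn_hP_tf(\x)=\E^\x[f(\X_t)H;\,t<\zeta].
\end{equation}
For an integer $n>|\x_0|+2r$ and $\eta=2^{-j}<r/2$, let
$$\Xi(w)=\phi(\|w\|_\infty/n)\,\{1-\phi(\delta(w)/\eta)\},\qquad U(\x)=\E^\x[f(\X_t)\Xi(\X);\,t<\zeta].$$
We differentiate $U$ in two ways.

On $\overline{\BB(2r)}$ we have $|\cdot|<n$ and $\dist(\cdot,D^c)>2\eta$. Hence $f(w_t)\Xi(w)$ satisfies \eqref{ins}, and
$$\nn_hU(\x)=\E^\x[f(\X_t)\Xi(\X)H;\,t<\zeta].$$
On the other hand, $\Xi$ is Lipschitz and is supported on paths lying in a fixed compact subset of $D$. For $\vv\|\Theta\|_\infty<\eta$,
$$|\Delta^\vv_\Theta\Xi|\le\|\phi'\|_\infty\|\Theta\|_\infty\big(n^{-1}+\eta^{-1}1_{\{\delta<3\eta\}}\big).$$
Apply Lemma \ref{L2} below with $T=t$, $F(w)=f(w_t)$ and $\chi=\Xi$, and let $\vv\downarrow0$. When $p\le Q$, do so along a subsequence for which convergence holds almost everywhere. Comparing the two expressions, we obtain
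\begin{equation}\label{key}
\begin{split}
&\big|\E^\x[f(\X_t)\Xi(\X)(M_t^\Theta-H);\,t<\zeta]\big|\\
&\qquad\le\|f\|_\infty\|\phi'\|_\infty\|\Theta\|_\infty\Big(\frac1n+\frac1\eta\PP^\x\big(t<\zeta,\ \delta(\X)<3\eta\big)\Big).
\end{split}
\end{equation}
There are countably many pairs $(n,\eta)$, so when $p\le Q$ one null set serves for all of them.

As $n\to\infty$ and $\eta\to0$, we have $\Xi(\X)\to1$ on $\{t<\zeta\}$. Since $H$ is integrable, \eqref{PH} shows that $\E^\x[f(\X_t)\Xi(\X)H;t<\zeta]\to\nn_hP_tf(\x)$. If $D=\R^{m+d}$, the second factor of $\Xi$ equals $1$ and the probability in \eqref{key} is zero. This proves (1), and (2) follows by dominated convergence. Under \eqref{bd}, the last term of \eqref{key} tends to zero along a sequence of dyadic $\eta$, because the probability is monotone in $\eta$. Dominated convergence then gives (3).
\end{proof}

It remains to prove Lemma \ref{L2} and Theorem \ref{T2}. Let $\G=\G^\x$ be the Gaussian solution of \eqref{sde} on $\R^{m+d}$ with $Z=0$, and write
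$$\EE_{s,s'}(a)=\exp\Big[\int_s^{s'}\la a_\theta,\dd B_\theta\ra-\frac12\int_s^{s'}|a_\theta|^2\dd\theta\Big].$$
Apply Girsanov's theorem up to exit times from compact sets and use monotone convergence. With $a_s=\si_s^{-1}Z_s(\G_s)$, this gives, for measurable $\Phi\ge0$,
\begin{equation}\label{gir}
\E^\x[\Phi(\X,B);\,t<\zeta]=\E\Big[\Phi\Big(\G,B-\int_0^\cdot a_s\dd s\Big)\EE_{0,t}(a);\ \G([0,t])\subset D\Big].
\end{equation}
This identity is valid whether or not explosion occurs. The next lemma collects standard estimates of Krylov and Khasminskii type. Together with \eqref{gir}, it shows that $M^\Theta$ is well defined for every $\x$ if $p>Q$, and for almost every $\x$ if $p\ge2$.

\begin{lem}\label{L1}
Let $g$ be Borel on $[0,t]\times\R^{m+d}$, let $p\ge2$ and $0\le s'<s\le t$. Then
\begin{equation}\label{occ}
\E\big[|g_s(\G_s)|^2\,\big|\,\F_{s'}\big]\le\frac{C\|g_s\|_{L^p}^2}{(s-s')^{Q/p}},\qquad\int\E|g_s(\G_s^\x)|^2\dd\x=\|g_s\|_{L^2}^2 .
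\end{equation}
If $\kappa:=1-Q/p>0$, then for $q\ge1$ and $T\le t$,
\begin{equation}\label{kha}
\Big\|\int_0^T|g_s(\G_s)|^2\dd s\Big\|_{L^q(\PP)}\le CqT^\kappa\sup_s\|g_s\|_{L^p}^2 .
\end{equation}
\end{lem}

\begin{proof}
The conditional variance of $\la(\xi_1,\xi_2),\G_s\ra$ is
$$\int_{s'}^s\big|\si_\theta^*\{(s-\theta)A^*\xi_1+\xi_2\}\big|^2\dd\theta\ge c\{(s-s')^3|\xi_1|^2+(s-s')|\xi_2|^2\},$$
since $A^*$ is injective. The conditional density is therefore at most $C(s-s')^{-Q/2}$, and Jensen's inequality gives the first bound. The identity holds because $\x\mapsto\G_s^\x$ preserves Lebesgue measure. Finally, expand the $j$-th power of the integral over ordered times and condition successively. The $j$-th moment is then at most $j!(CT^\kappa\sup_s\|g_s\|^2_{L^p})^j$, which implies \eqref{kha}.
\end{proof}

Below, functions of $\x$ are said to converge \emph{locally} if they converge uniformly on compact sets in the case $p>Q$, and in $L^1_{\rm loc}$ in the case $2\le p\le Q$.

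\begin{lem}\label{L2}
Assume {\bf (S$_p$)} with $p\ge2$. Let $0<T\le t$, and let $\Theta$ be a control for $h$ which vanishes on $[T,t]$. Let $F\in\B_b(\C)$ depend only on $w|_{[T,t]}$. Let $\chi$ be bounded and Lipschitz on $\C$, and suppose that for some compact $K\subset D$ we have $\chi(w)=0$ unless $w([0,T])\subset K$. Put $U(\x)=\E^\x[(F\chi)(\X);t<\zeta]$. Then, as $\vv\downarrow0$,
\begin{equation}\label{ibp}
\frac{U(\x+\vv h)-U(\x)}\vv-\E^\x\big[F(\X)\{\chi(\X)M_t^\Theta+\Delta_\Theta^\vv\chi(\X)\};\,t<\zeta\big]\longrightarrow0
\end{equation}
locally in $D$. The expectation exists for every $\x$ if $p>Q$, and for almost every $\x$ otherwise.
\end{lem}

\begin{proof}
Let $\tilde Z$ be the product of $Z$ with a function in $C_c^\infty(D)$ which equals $1$ near $K$. Set
$$a_s^\vv=\si_s^{-1}\{\tilde Z_s(\G_s+\vv\Theta_s)-\vv\dot\Theta_s^{(2)}\},\qquad\rho_\vv=\EE_{0,T}(a^\vv),\qquad J=\EE_{T,t}(a)1_{\{\G([T,t])\subset D\}}.$$
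By Fatou's lemma, $\E[J|\F_T]\le1$.

The process $\G^\x+\vv\Theta$ is the Gaussian solution started at $\x+\vv h$ and driven by $B+\vv\int_0^\cdot\si_s^{-1}\dot\Theta_s^{(2)}\dd s$. It agrees with $\G^\x$ on $[T,t]$. Hence \eqref{gir} and the Cameron--Martin theorem yield
\begin{equation}\label{shift}
U(\x+\vv h)=\E\big[F(\G)\,J\,\chi(\G+\vv\Theta)\,\rho_\vv\big].
\end{equation}
The factor $J$, which contains all the unbounded part of the drift, does not depend on $\vv$.

We now differentiate $\rho_\vv$. If $p>Q$, the estimates which follow are uniform in $\x$. If $p\le Q$, we take $p=2$, and let $\x$ be uniformly distributed on a compact ball in $D$ and independent of $B$. Write $|\cdot|_T$ for the norm of $L^2([0,T])$, and put
$$b^\vv=\frac{a^\vv-a^0}\vv,\qquad b_s=\si_s^{-1}\{\nn_{\Theta_s}\tilde Z_s(\G_s)-\dot\Theta_s^{(2)}\}.$$
Then $b_s^\vv-b_s=\si_s^{-1}g_s^\vv(\G_s)$, where
$$g_s^\vv=\vv^{-1}\{\tilde Z_s(\cdot+\vv\Theta_s)-\tilde Z_s\}-\nn_{\Theta_s}\tilde Z_s .$$
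The norms $\|g_s^\vv\|_{L^p}$ are bounded, and tend to zero for each $s$. By \eqref{occ} and dominated convergence,
$$\E|b|_T^2\le C,\qquad\E|b^\vv-b|_T^2\to0.$$
For $\vv\le1$, both $|a^\vv|_T$ and $\vv|b^\vv|_T$ are bounded by a deterministic constant. Thus $\rho_\vv$ is bounded in every $L^q$, $q<\infty$. Moreover,
$$N_\vv:=\frac1\vv\log\frac{\rho_\vv}{\rho_0}=\int_0^T\la b_s^\vv,\dd B_s-a_s^0\dd s\ra-\frac\vv2|b^\vv|_T^2$$
is bounded in $L^2$, and $\E|N_\vv-N|\to0$, where $N=\int_0^T\la b_s,\dd B_s-a_s^0\dd s\ra$. It follows that
$$R_\vv:=\frac{\rho_\vv-\rho_0}\vv-\rho_0N=\rho_0\Big(\frac{\e^{\vv N_\vv}-1}\vv-N\Big)$$
tends to zero in probability. Since $|\rho_\vv-\rho_0|\le\vv(\rho_\vv+\rho_0)|N_\vv|$, it is bounded in $L^{3/2}$. Hence $\E|R_\vv|\to0$.

For small $\vv$, both $\chi(\G)$ and $\Delta_\Theta^\vv\chi(\G)$ vanish unless $\G([0,T])$ lies in the open neighbourhood of $K$ on which $\tilde Z=Z$. By \eqref{gir}, the expectation in \eqref{ibp} therefore exists and equals
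$$\E\big[F(\G)J\rho_0\{\chi(\G)N+\Delta_\Theta^\vv\chi(\G)\}\big].$$
In view of \eqref{shift}, the left side of \eqref{ibp} is
$$\E\big[F(\G)J\{\chi(\G+\vv\Theta)R_\vv+\vv\rho_0N\Delta_\Theta^\vv\chi(\G)\}\big].$$
In the last two displays $\x$ is fixed. Since $R_\vv$ and $\rho_0N$ are $\F_T$-measurable, the last expression is bounded in absolute value by $C\E|R_\vv|+C\vv\E|\rho_0N|$. This tends to zero locally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\x\in\BB(r/2)$, and let $\tau$ be the minimum of $T_0$ and the exit time from $\BB(3r)$. The drift is bounded up to $\tau$, so we have the following fact.

\smallskip
$(*)$ \emph{The law of $\X_{\cdot\wedge\tau}$ has a density with respect to the law of the correspondingly stopped $\G$. For each $q<\infty$, this density is bounded in $L^q$ uniformly in $\x$ and $t$.}
\smallskip

(a) \emph{Derivatives of the cutoffs.} If $S_j(w)<r$, then $\psi_j=1$ near $w$. Suppose that $S_j(w)\ge r$ and that the maximum is attained at a single time $s^*$. Then, as $(w',\vv)\to(w,0)$,
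\begin{equation}\label{dpsi}
\Delta_\Theta^\vv\psi_j(w')\longrightarrow\partial_\Theta\psi_j(w)=\phi'\Big(\frac{S_j(w)}r\Big)\frac{\la w_{s^*}-\x_0,\Theta_{s^*}\ra}{rS_j(w)}.
\end{equation}
Indeed, $S_j(w'+\vv\Theta)-S_j(w')$ lies between the values of $|w'_s+\vv\Theta_s-\x_0|-|w'_s-\x_0|$ at a maximizing time for $w'$ and at one for $w'+\vv\Theta$. Both times tend to $s^*$.

We use \cite[Lemma 2.6]{KP}: if a continuous Gaussian process on a $\si$-compact metric space has increments of non-zero variance between distinct indices, then almost surely it does not attain its supremum at two points. By the variance bound in Lemma \ref{L1}, this applies to $\la\xi,\G_s-\x_0\ra$ with $0<s\le T_j$ and $|\xi|=1$. Thus $\G^\x$ almost surely falls under one of the two cases above.

If $\x_i\to\x$ and $\vv_i\downarrow0$, then $\G^{\x_i}\to\G^\x$ in $\C$. So $\Delta_\Theta^{\vv_i}\psi_j(\G^{\x_i})$ and $\partial_\Theta\psi_j(\G^{\x_i})$ are bounded and have the same almost sure limit. For small $\vv$ these functionals are unchanged by stopping at $\tau$. By $(*)$ we conclude that
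\begin{equation}\label{unif}
\E^\x\big[|\Delta_\Theta^\vv\psi_j-\partial_\Theta\psi_j|(\X);\,t<\zeta\big]\to0
\end{equation}
uniformly on compact subsets of $\BB(r/2)$.

(b) \emph{Size of $H_k$.} Let $\lambda_k=|h_1|T_k^{-3/2}+|h_2|T_k^{-1/2}$. By \eqref{cubic},
$$\|\Theta^k\|_\infty\le C\lambda_kT_k^{1/2},\qquad\int_0^t|(\dot\Theta_s^k)^{(2)}|^2\dd s\le C\lambda_k^2.$$
Let $E_0$ be the whole sample space. For $k\ge1$, let $E_k$ be the event that $\X$ leaves $\BB(r)$ by time $T_{k-1}$. The variable $H_k$ vanishes unless $E_k$ occurs and $S_k(\X)\le2r$. Therefore
\begin{equation}\label{Hk}
|H_k|\le1_{E_k}\big(|M^{\Theta^k}_\tau|+C\lambda_k\big),\qquad\la M^{\Theta^k}\ra_\tau\le C\lambda_k^2(1+T_kI_k),
\end{equation}
where $I_k=\int_0^{T_k\wedge\tau}|\nn Z_s(\X_s)|^2\dd s$. Up to $\tau$ we have $|\X_s-\x|\le Cs+|\int_0^s\si_\theta\dd B_\theta|$, so that
\begin{equation}\label{exit}
\PP^\x(E_k)\le C\e^{-c/T_k},\qquad k\ge1.
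\end{equation}

Let $p>Q$. By $(*)$, the Cauchy--Schwarz inequality and \eqref{kha}, we have $\|I_k\|_q\le CqT_k^\kappa$. A continuous local martingale $N$ starting at zero satisfies $\|N_\tau\|_q\le C\sqrt q\,\|\la N\ra_\tau^{1/2}\|_q$ for $q\ge2$, with $C$ universal \cite{CK}. Together with \eqref{Hk} and H\"older's inequality, this gives
$$\|H_k\|_q\le C\lambda_k\big(\sqrt q+qT_k^{(1+\kappa)/2}\big)\,\PP^\x(E_k)^{1/(2q)}.$$
For $k=0$ this is at most $C\Gamma_t(h,q)$, because $q/T_0\le\sqrt q\,T_0^{-3/2}+q^2$. For $k\ge1$ we use \eqref{exit} and the dyadic sums
$$\sum_kT_k^{-\alpha}\e^{-c/(2qT_k)}\le C_\alpha q^\alpha\quad\big(\alpha=\tfrac12,1,\tfrac32\big),\qquad\sum_kT_k^{\kappa/2}\le C.$$
They give $\sum_{k\ge1}\|H_k\|_q\le C(|h_1|q^2+|h_2|q)$. This proves \eqref{mom}, and shows that $\sum_k\sup_\x\E^\x|H_k|<\infty$.

Let $p\le Q$. By \eqref{occ}, $(*)$ and H\"older's inequality, $\int_{\BB(r/2)}\E^\x I_0^{3/4}\dd\x<\infty$. The Burkholder--Davis--Gundy inequality in $L^{3/2}$, together with \eqref{Hk} and \eqref{exit}, gives
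$$\sum_k\int_{\BB(r/2)}\E^\x|H_k|\,\dd\x\le C\lambda_0+C\sum_{k\ge1}\lambda_k\e^{-c/(3T_k)}<\infty.$$

(c) \emph{Summation.} Put $F_k(w)=F(w_{\cdot\vee T_k})$ and $U_k(\x)=\E^\x[(F\chi_k)(\X);t<\zeta]$. By \eqref{ins}, $F\chi_k=F_k\chi_k$ and $F(\X)H_k=F_k(\X)H_k$. Apply Lemma \ref{L2} to $T_k,\Theta^k,F_k,\chi_k$, and use \eqref{unif}. For every $h$ we obtain
$$\frac{U_k(\x+\vv h)-U_k(\x)}\vv\longrightarrow\E^\x[F(\X)H_k;\,t<\zeta]\quad\text{locally in }\BB(r/2).$$
This identifies the weak derivative of $U_k$. If $p>Q$, the convergence is locally uniform and the limit is bounded. Taking coordinate directions shows that $U_k$ is locally Lipschitz. The difference quotients are then continuous, hence so are their limits, and $U_k\in C^1$.

Finally, $\sum_kU_k=U$ pointwise and boundedly. By (b), the series of derivatives converges uniformly if $p>Q$, and in $L^1$ otherwise. The theorem follows.
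\end{proof}

We close the section with an application, followed by examples on the sharpness of Theorem \ref{T1}.

\paragraph{Example 2.1} (Kinetic Fokker--Planck equation with a singular potential)
Let $m=d$, $A=\si=I$, $D=O\times\R^d$ with $O$ open, and $Z=-\nn V(x)-y$. Suppose that $0\le V\in C^2(O)$ has compact sublevel sets in $O$, and that
$$\|\nn^2V(x)\|+\dist(x,O^c)^{-1}\le C\e^{\theta V(x)}\quad\text{for some }\theta\in(0,2).$$
As in \cite{GW}, the function $W=\exp[2V(x)+|y|^2]$ satisfies $LW=d\cdot W$. So $\zeta=\infty$, and $W^*=\max_{s\le t}W(\X_s)$ satisfies $\PP^\x(W^*>a)\le\e^{dt}W(\x)/a$. Thus $(W^*)^{\theta/2}$ is integrable, and so are $\la M^\Theta\ra_t^{1/2}$ and $1/\delta(\X)$. The last fact implies \eqref{bd}. Hence \eqref{BF} holds everywhere in $D$. This covers particles in $\R^3$ in a harmonic trap, with Lennard-Jones or repulsive Coulomb interactions.

\paragraph{Example 2.2} (The cutoff in \eqref{PV} is needed)
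Let $m=d=2$, $A=\si=I$ and $Z=(0,g(x_1))$ with $g(a)=\sin\e^{a^4}$. This drift is smooth and bounded. For $h=(e_1,0)$ and any control \eqref{uv},
$$M_t^\Theta=\int_0^tu''(s)\,\dd B^1_s+\int_0^t\{1-u(s)\}g'(X_s^1)\,\dd B_s^2.$$
Given $B^1$, the second integral is a centred Gaussian variable. Its absolute mean is therefore at least $c\,t^{-1/2}\int_0^t|1-u(s)|\,\E|g'(X_s^1)|\,\dd s$. This is infinite, because $X_s^1$ is a non-degenerate Gaussian variable. So $M_t^\Theta\notin L^1(\PP^\x)$ for every $\x$, although \eqref{PV} holds.

\paragraph{Example 2.3} (The Sobolev exponents are sharp)
Let $D=\R^{m+d}$ and $\si=I$.

(i) Put $N(\x)=(|x|^2+|y|^6)^{1/6}$ and $g(a)=a^{-1}(\log\frac1a)^{-1/2}$. Let $Z$ be compactly supported, smooth away from $0$, and equal to $x_1g(N(\x))e_1$ near $0$, with $Z(0)=0$. Since $-g(a)\le ag'(a)\le0$ for small $a$, near the origin we have
$$|\nn Z|\le Cg(N),\qquad|\partial_{x_1}Z|\ge\tfrac23g(N).$$
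The set $\{N<a\}$ has volume $ca^Q$, and $Q\ge4$. Hence {\bf (S$_Q$)} holds. Start at $0$ and take any control for $h=(e_1,0)$. By the law of the iterated logarithm, $N(\X_s)^2\le Cs\log\log\frac1s$ for small $s$. Since $\Theta_s\to h$, for almost every small $s$ we get
$$|\nn_{\Theta_s}Z(\X_s)|^2\ge\frac c{s\log\frac1s\,\log\log\frac1s}.$$
The right side is not integrable at $0$. So for $p=Q$ the weight can fail to exist at a point.

(ii) The drift $Z=(|y_1|\wedge1)^{1/2}e_1$ satisfies {\bf (S$_p$)} for all $p<2$. Take any control for $h=(0,e_1)$. The first coordinate of $\Theta^{(2)}$ exceeds $1/2$ on some interval $[0,s_0]$. From every starting point, $Y^1$ has positive local time at $0$ by time $s_0$ with positive probability. On that event the occupation formula gives $\int_0^{s_0}|\nn_{\Theta_s}Z(\X_s)|^2\dd s=\infty$. So for $p<2$ the weight can fail to exist at every point.

\paragraph{Example 2.4} (Condition \eqref{bd} cannot be omitted)
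Let $m=d=1$, $A=\si=t=1$, $Z=0$, $D=\R\times(0,\infty)$, $f=1$ and $h=(1,0)$. The left side of \eqref{BF} is zero. Take $u(s)=s^2(3-2s)$, and let $\gamma_s$ be the centred Gaussian density of variance $s$. Since $\partial_yP_s1=2\gamma_s$, It\^o's formula shows that the right side is
$$12\int_0^1(1-2s)\,\E^\x[\gamma_{1-s}(Y_s);\,s<\zeta]\,\dd s.$$
The expectation is that of a strictly positive martingale killed at $\zeta$, so it is strictly decreasing in $s$. The integral is therefore positive.

\section{Gradient estimates}

Since the weight $H$ has all moments, the following estimates require no global assumption. For $0\le f\le1$ we write
$$\ell(\x)=\log\frac\e{P_tf(\x)}\in[1,\infty].$$

\begin{cor}\label{C1}
Assume {\bf (S$_p$)} with $p>Q$, and let $K\subset D$ be compact. There is a constant $C$, depending on $Z$ only through its restriction to $[0,1]$ times a neighbourhood of $K$, such that the following hold on $K$ for all $t>0$ and $h\in\R^{m+d}$.
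\begin{enumerate}
\item[$(1)$] For $\alpha\in(1,2]$ and $f\in\B_b(D)$,
$$|\nn_hP_tf|\le C\,\Gamma_t\Big(h,\frac\alpha{\alpha-1}\Big)(P_t|f|^\alpha)^{1/\alpha}.$$
\item[$(2)$] For $0\le f\le1$, wherever $P_tf>0$,
\begin{equation}\label{SZ}
\frac{|\nn^xP_tf|}{P_tf}\le C\Big(\frac{\sqrt\ell}{(t\wedge1)^{3/2}}+\ell^2\Big),\qquad
\frac{|\nn^yP_tf|}{P_tf}\le C\Big(\frac{\sqrt\ell}{(t\wedge1)^{1/2}}+\ell\Big).
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Cover $K$ by finitely many balls $\BB(r/2)$. Then (1) follows from \eqref{PH}, \eqref{mom} and H\"older's inequality. For (2), choose $\alpha$ with $\alpha/(\alpha-1)=2\ell(\x)$. At the point $\x$ we then have $(P_tf^\alpha)^{1/\alpha}\le(P_tf)^{1-1/(2\ell)}\le\e P_tf$.
\end{proof}

The second bound in \eqref{SZ} has the linear growth in $\ell$ known from the local estimate of Souplet and Zhang \cite{SZ} for the heat equation. In the position variable the square is needed. The next result shows that neither power can be lowered in the class of systems covered by Corollary \ref{C1}.

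\begin{prp}\label{P1}
Let $m=d=1$, $A=\si=t=1$, $Z=0$, and
$$D=\big(\R\times(1,4)\big)\setminus\big([0,\infty)\times\{3\}\big),\qquad f=1_{\{y>3\}},\qquad K=[-1,0]\times[\tfrac32,\tfrac{11}4].$$
On $K\cap\{x<0\}$, neither $|\partial_x\log P_1f|=o(\ell^2)$ nor $|\partial_y\log P_1f|=o(\ell)$ holds uniformly as $\ell\to\infty$.
\end{prp}

\begin{proof}
We claim that, for $(-\vv,y)\in K$ with $\vv>0$,
\begin{equation}\label{two}
\frac{(3-y)^2}{2\vv}\le\ell(-\vv,y)\le C+\frac{2(13/4-y)^2}\vv .
\end{equation}
A surviving path has velocity greater than $1$, so $X_s\ge0$ for $s\ge\vv$. To finish in $\{y>3\}$, it must reach the level $y=3$ before time $\vv$. The Gaussian maximal inequality gives the lower bound.

For the upper bound, let $\beta$ go linearly from $y$ to $13/4$ during $[0,\vv/4]$ and then stay constant. If $\|Y-\beta\|_\infty<1/4$, then $Y\in(5/4,7/2)$ throughout, $X<0$ on $[0,\vv/4]$, and $Y>3$ afterwards. Such a path survives and has $f(\X_1)=1$. By the Cameron--Martin theorem, symmetry and Jensen's inequality, this event has probability at least
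$$\PP(\|B\|_\infty<1/4)\exp\Big[-\frac12\int_0^1\dot\beta_s^2\,\dd s\Big].$$
This proves \eqref{two}.

If $|\partial_x\ell|=o(\ell^2)$, integration in $x$ gives $1/\ell(-\vv,y)=o(\vv)$, contrary to \eqref{two}. If $|\partial_y\ell|=o(\ell)$, then $\ell(-\vv,3/2)/\ell(-\vv,11/4)\to1$ as $\vv\to0$. But by \eqref{two} the lower limit of this ratio is at least $9/4$.
\end{proof}

\section{Harnack inequalities}

Integrating \eqref{SZ} gives a comparison of $P_tf$ at two points, valid for drifts of any growth. We set $1/\ell=0$ where $P_tf=0$.

\begin{cor}\label{C2}
Assume {\bf (S$_p$)} with $p>Q$, and let $K\subset D$ be compact and convex. There is a constant $C$ such that, for $t>0$, $0\le f\le1$ and $(x,y),(\tilde x,\tilde y)\in K$,
$$\Big|\frac1{\ell(x,y)}-\frac1{\ell(\tilde x,\tilde y)}\Big|\le C\Big(\frac{|x-\tilde x|}{(t\wedge1)^{3/2}}+\frac{|y-\tilde y|}{(t\wedge1)^{1/2}}\Big).$$
If $x=\tilde x$, then also
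$$P_tf(x,\tilde y)\le\e\,\big(P_tf(x,y)\big)^\theta,\qquad\theta=\exp\Big[-\frac{C|y-\tilde y|}{\sqrt{t\wedge1}}\Big].$$
\end{cor}

\begin{proof}
The function $1/\ell$ is continuous, and it is $C^1$ where it is positive. There, since $\ell\ge1$, \eqref{SZ} gives
$$|\nn^x(1/\ell)|\le C(t\wedge1)^{-3/2},\qquad|\nn^y(1/\ell)|\le C(t\wedge1)^{-1/2}/\ell .$$
Integration along the segment joining the two points proves the first assertion. Gronwall's lemma gives $\ell(x,\tilde y)\ge\theta\ell(x,y)$, which implies the second.
\end{proof}

For elliptic diffusions on a complete manifold, a Harnack inequality with power holds without a curvature bound \cite{ATW09}. One might therefore expect that the global assumptions can also be removed from the power and log-Harnack inequalities of \cite[Section 4]{GW}. This is false, even for a smooth drift without explosion.

\begin{prp}\label{P2}
Let $m=d=1$, $A=\si=1$ and $D=\R^2$. There is a smooth drift $Z=Z(y)$, with $\zeta=\infty$, which has the following property. For all $t>0$, $a\ne0$, $\alpha>1$ and $C<\infty$, each of the inequalities
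$$\big(P_tf(a,0)\big)^\alpha\le C\,P_tf^\alpha(0,0),\qquad P_t\log f(a,0)\le\log P_tf(0,0)+C$$
fails for some positive $f\in\B_b(\R^2)$.
\end{prp}

\begin{proof}
Let $b_0=1$ and $b_{n+1}=\exp(2b_n)$. Choose a smooth even function $V\ge0$, non-decreasing on $[0,\infty)$, with $V(k)\ge b_{k^2}$ for all integers $k\ge1$. Let $Z=-V'(y)$. The even function
$$W(y)=\int_0^y\e^{2V(\xi)}\int_0^\xi\e^{-2V(\theta)}\dd\theta\,\dd\xi$$
satisfies $LW=1/2$, and $W(R)\ge c\,\e^{2V(R-1)}$ for $R\ge2$. Hence there is no explosion, and
$$\PP^{(0,0)}\Big(\max_{s\le t}|Y_s|\ge R\Big)\le\frac t{2W(R)}.$$
Put $\Psi(R)=-\log\PP^{(0,0)}(X_t\ge R)$, which is finite by \eqref{gir}. Since $X_t\le t\max_{s\le t}|Y_s|$, for large $R$ we have
\begin{equation}\label{tail}
\Psi(R)\ge2V(R/t-1)-C_t.
\end{equation}

By symmetry we may assume $a>0$. Translation invariance in $x$ gives $\PP^{(a,0)}(X_t\ge R)=\e^{-\Psi(R-a)}$. If the first inequality held for all positive $f$, approximation of $1_{\{x\ge R\}}$ would give
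$$\Psi(R)\le\alpha\Psi(R-a)+\log C.$$
If the second held, the choice $f=\exp[\Psi(R)1_{\{x\ge R\}}]$ would give
$$\Psi(R)\,\e^{-\Psi(R-a)}\le\log2+C.$$
In either case $\Psi(R)\le\exp[2\Psi(R-a)]$ for large $R$. By induction there is $n_0$ such that $\Psi(na)\le b_{n+n_0}$ for large $n$. But \eqref{tail} gives $\Psi(na)\ge2b_{\lfloor na/t-1\rfloor^2}-C_t$, a contradiction.
\end{proof}

\end{document}
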